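# The integral homology of genus-one moduli spaces with boundary and punctures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak M^m_{1,1}$ be the moduli space of genus-one Riemann surfaces with one parametrized boundary curve and $m$ unordered punctures. We determine $H_i(\mathfrak M^m_{1,1};\mathbb Z)$ for all $i$ and $m$. First, we split the chains on the configuration spaces of the bordered torus, equivariantly and over $\mathbb Z$. Secondly, we compute the resulting twisted homology groups of the three-strand braid group in closed form, at every prime. Finally, we find the least number of punctures at which each prime power occurs as the order of a homology class, and show that every finite abelian group embeds in one of these homology groups.

## Introduction

Let $\mathfrak M^m_{g,1}$ denote the moduli space of Riemann surfaces of genus $g$ with one parametrized boundary curve and $m$ unordered punctures. It classifies the corresponding mapping class group. In genus zero this is Artin's braid group, whose homology was determined for all $m$ by Fuks, F. Cohen and Vainshtein [Fuk70, CLM76, Vai78]. This article solves the same problem in genus one.

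Integral calculations in low positive genus have proceeded one space at a time, mostly by computer [God07, ABE08]. The survey of Bödigheimer–Boes–Kranhold [BBK22] records $H_*(\mathfrak M^m_{1,1};\mathbb Z)$ for $m\le4$, and we know of no integral calculation valid for all $m$. All torsion in that range has order $2$. With field coefficients, F. Cohen related the rational cohomology of the based genus-one mapping class groups to modular forms [Coh01]. Bianchi expressed the mod-$2$ homology of $\mathfrak M^m_{g,1}$ as twisted homology of $\mathfrak M_{g,1}^0$ [Bia20].

Forgetting the punctures gives a fibration whose fiber is a configuration space. Bianchi–Stavrou described the homology of this fiber by a bar complex and computed the mapping class group action, which contains a quadratic term of Johnson type [BS24]. In genus one, Idrissi–Roca i Lucio filtered out this term to study mod-$p$ composition factors for fewer than $2p$ points [IR26]. For the total space one needs the action on chains, coherently and over $\mathbb Z$, together with the homology of the base with the resulting coefficients.

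The base classifies the three-strand braid group. Callegaro–Cohen–Salvetti computed its *cohomology* with coefficients in symmetric powers [CCS13]. We need *homology* with those coefficients, which has different torsion because symmetric powers are not self-dual over $\mathbb Z$, and we need a second family of lattices as well. The zeroth homology with coefficients in symmetric powers was studied by Deng for primes $p>3$ [Den19]. We claim no novelty for that group, but we prove what we need about it at all primes.

### Main results

Let $S$ be the torus with one boundary component, $\Gamma$ its mapping class group, and $H=H_1(S;\mathbb Z)$. Put
$$R_k=\operatorname{Sym}^kH,\qquad R_{-1}=0,\qquad W_n=R_{n-1}\otimes H .$$

Our abelian groups have a degree and a weight. We write $s^it^wA$ for $A$ with degree raised by $i$ and weight raised by $w$. We set $\mathbb Z[t]=\bigoplus_{w\ge0}t^w\mathbb Z$ and $A\otimes^LB=(A\otimes B)\oplus s\operatorname{Tor}(A,B)$. For each prime $p$, let
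$$\Pi_p=\prod_{i\ge1}\frac{1+s^{2p^i-1}t^{2p^i}}{1-s^{2p^i-2}t^{2p^i}} .$$
Let $D=\mathbb Z\oplus\bigoplus_pD_p$, where $D_p$ is the bigraded $\mathbb F_p$-vector space with Poincaré series $(\Pi_p-1)/(1+s)$.

**Theorem A.** *There is an isomorphism of bigraded abelian groups*
$$\bigoplus_{m\ge0}t^mH_*(\mathfrak M^m_{1,1};\mathbb Z)\cong
\mathbb Z[t]\otimes D\otimes^L\Big[\big((\mathbb Z\oplus st^2\,\mathbb Z/2\oplus s^3t^4\,\mathbb Z)\otimes^LX\big)\oplus st\,Y\oplus s^2t^3\,Y\Big],$$
*where $X=\bigoplus_{k\ge0}(st)^{2k}H_*(\Gamma;R_k)$ and $Y=\bigoplus_{k\ge0}(st)^{2k}H_*(\Gamma;W_{k+1})$.*

To describe $X$ and $Y$, consider the equation
$$a(p+1)+bp(p-1)=n,\qquad a,b\in\mathbb Z_{\ge1}. \tag{$*$}$$
Let $\nu_p(n)$ be its number of solutions. Summing over the solutions, set
$$\Delta_p(n)=\bigoplus_{(a,b)}\mathbb Z/p^{\,1+v_p(\gcd(a,b))}.$$
Let $\varepsilon_p(k)=1$ if $p-1\mid k$ and $p\nmid k+1$, and let $\varepsilon_p(k)=0$ otherwise. We write $\operatorname{Tors}_p$ for $p$-primary torsion.

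**Theorem B.** *For $M=R_k$ or $W_n$, the group $H_i(M)=H_i(\Gamma;M)$ vanishes if $i\ge3$ and is free if $i=2$. The triple $(H_0,H_1,H_2)$ is $(\mathbb Z,\mathbb Z,0)$ for $R_0$ and $(\mathbb Z,\mathbb Z^2,\mathbb Z)$ for $W_2$. The other groups are as follows.*

1. *If $k$ is odd, then $H_2(R_k)=0$ and*
$$H_0(R_k)\cong(\mathbb Z/2)^{\nu_2(k+2)},\qquad H_1(R_k)\cong(\mathbb Z/2)^{(k+1)/2-\nu_2(k+2)}.$$

2. *If $k\ge2$ is even, then $H_0(R_k)$ is finite, and $H_1(R_k)$ and $H_2(R_k)$ both have rank $k-1-2\lfloor k/4\rfloor-2\lfloor k/6\rfloor$. Moreover,*
$$\operatorname{Tors}_pH_0(R_k)\cong\Delta_p(k+2)\oplus(\mathbb Z/p)^{\varepsilon_p(k)},$$
$$\operatorname{Tors}_pH_1(R_k)\cong\Delta_p(k+2)\oplus
\begin{cases}(\mathbb Z/p)^{\varepsilon_p(k)},&p\ge5,\\ \mathbb Z/p^2,&p\le3,\ 2p\mid k,\\ 0,&p\le3,\ 2p\nmid k.\end{cases}$$

3. *If $p\nmid n$, then $H_*(W_n)\cong H_*(R_n)\oplus H_*(R_{n-2})$ after localization at $p$. If $p\mid n$ and $n\ge3$, then for $i=0,1$,*
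$$\operatorname{Tors}_pH_i(W_n)\cong\Delta_p(n+2)\oplus(\mathbb Z/p)^{\nu_p(n)}\oplus
\begin{cases}\mathbb Z/4,&p=2,\ n\equiv2\bmod4,\\(\mathbb Z/p)^{\varepsilon_p(n)},&\text{otherwise}.\end{cases}$$

Together, these theorems give every integral homology group of every $\mathfrak M^m_{1,1}$. In genus zero no homology class has order $p^2$. Genus one behaves differently, although not within the previously tabulated range.

**Theorem C.** *Let $q=p^r>2$ be a prime power. Then $H_*(\mathfrak M^m_{1,1};\mathbb Z)$ has an element of order $q$ if and only if*
$$m\ge\begin{cases}2p,&r=1,\\ 8,&q=4,\\ 12,&q=9,\\ 2p^{r-1}(p^2+1)-5,&\text{otherwise}.\end{cases}$$
*Every finite abelian group embeds in $H_m(\mathfrak M^m_{1,1};\mathbb Z)$ for some $m$.*

### Proof strategies

For Theorem A, we treat compactified configuration spaces as commutative monoids, following Bianchi–Stavrou and Randal-Williams [BS24, RW23]. The chains on these spaces form a bar construction whose inputs have homology in a single degree in each weight. Truncation therefore replaces the inputs by their homology without losing the diffeomorphism action. In genus one the quadratic term is a coboundary. Once it is removed, the bar complex separates into lattices tensored with complexes on which $\Gamma$ acts trivially.

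For Theorem B, the representation theory of $\mathrm{SL}_2(\mathbb F_p)$ counts the cyclic summands of $H_0$. Dickson invariants bound their orders from below, and the Cartier operator bounds them from above. The torsion of $H_1$ differs from that of $H_0$ only through the elements of order $2$ and $3$ in $\mathrm{PSL}_2(\mathbb Z)$.

### Outlook

Our results are additive: we do not determine cup products or homology operations. We also do not treat the closed torus, where translations permuting the punctures contribute further torsion. The proof of Proposition 2.1 works in every genus, but the splitting that follows it uses genus one.

## 1. Background

This section fixes the conventions and states the results that we quote.

### 1.1. Notation

The group $\mathcal G=\operatorname{Diff}(S,\partial S)$ has contractible components [ES70], and
$$\Gamma=\pi_0\mathcal G=\langle\sigma,\tau\mid\sigma^2=\tau^3\rangle .$$
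The action on $H$ maps $\Gamma$ onto $G=\mathrm{SL}_2(\mathbb Z)$. In a suitable basis $x,y$ of $H$,
$$\sigma:(x,y)\mapsto(-y,x),\qquad \tau:(x,y)\mapsto(-y,x+y).$$
Thus $R=\bigoplus_kR_k=\mathbb Z[x,y]$. The intersection form identifies $H$ with its dual. Multiplication gives an exact sequence
$$0\to R_{n-2}\to W_n\to R_n\to0. \tag{1}$$
When $n$ is invertible, it is split by $g\mapsto(\partial_xg\otimes x+\partial_yg\otimes y)/n$.

Write $B_m(Z)$ for the unordered configuration space of a space $Z$, and $S^\circ$ for the interior of $S$. Then
$$\mathfrak M^m_{1,1}\simeq E\mathcal G\times_{\mathcal G}B_m(S^\circ).$$
We write $\Lambda(-)$ for exterior algebras and $\mathbb Z\langle-\rangle$ for divided power algebras.

### 1.2. Known results on configuration spaces

For a compact pair $(Z,Z')$, let $C(Z,Z')=\bigvee_{m\ge0}B_m(Z\setminus Z')^+$, with the $m$th one-point compactification in weight $m$. Superposition makes this a commutative monoid in based spaces, with collisions sent to the base point. The construction respects maps and homotopies of pairs. Choose $*\in\partial S$ and put
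$$\mathcal A=\tilde H_*C(\partial S,*),\qquad \mathcal U=\tilde H_*C(S,*).$$
Since $S$ is homotopy equivalent to a bouquet of two circles, the following applies.

**Proposition 1.1** (Bianchi–Stavrou [BS24, Propositions 3.3 and 3.9, Theorem 3.13, Lemma 4.13]). *The weight-$w$ parts of $\mathcal A$ and $\mathcal U$ lie in degree $w$. As rings,*
$$\mathcal A=\Lambda(\xi)\otimes\mathbb Z\langle\eta\rangle,\qquad
\mathcal U=\Lambda(\xi_1,\xi_2)\otimes\mathbb Z\langle\eta_1,\eta_2\rangle,$$
*with $\xi,\xi_i$ of weight $1$ and $\eta,\eta_i$ of weight $2$. Put $\omega=\xi_1\xi_2$. The weight-one part of $\mathcal U$, and its weight-two part modulo $\omega$, are both isomorphic to $H$ as $\Gamma$-modules. The map $\mathcal A\to\mathcal U$ sends $\eta$ to $2\omega$, and kills $\xi$ and all $\eta^{[r]}$ with $r\ge2$.*

**Proposition 1.2.** *The groups $H_*(B_m(\mathbb R^2);\mathbb Z)$ have no element of order $p^2$ for any prime $p$* [CLM76, Vai78]. *The same holds for $H_*(B_m(S^\circ);\mathbb Z)$ when $p$ is odd* [BS24, Corollary C.5].

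### 1.3. Representation theory of $\mathrm{SL}_2(\mathbb F_p)$

A bar denotes reduction modulo $p$, and $\bar G=\mathrm{SL}_2(\mathbb F_p)$. Dickson's theorem [Dic11] says that $\bar R^{\,G}$ is the polynomial ring on
$$\delta=x^py-xy^p,\qquad Q=(x^{p^2}y-xy^{p^2})/\delta .$$
These have degrees $p+1$ and $p(p-1)$. The ring $\bar R$ is a finite free module over $\mathbb F_p[\delta,Q]$, with a basis containing $1$.

Let $u:(x,y)\mapsto(x+y,y)$ and $\ell:(x,y)\mapsto(x,x+y)$. The image of $u$ generates a Sylow subgroup $U\subset\bar G$ of order $p$. By the stable element theorem [Bro82], the Tate cohomology of an $\mathbb F_p[\bar G]$-module is the part of its Tate cohomology over $U$ fixed by the diagonal matrices. A module that is free over $U$ is projective over $\bar G$.

If $p-1\mid k$, there is a $G$-invariant functional on $\bar R_k$,
$$\operatorname{ev}(g)=\sum_{v\in\mathbb P^1(\mathbb F_p)}g(v)=g(1,0)+(N_ug)(0,1),\qquad N_u=1+u+\dots+u^{p-1}. \tag{2}$$

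## 2. Equivariant splitting and Theorem A

We first show that the Bianchi–Stavrou bar complex computes the homology of the Borel construction. We then split it and calculate the factors with trivial action.

### 2.1. A coherent bar model

For a weighted $\mathcal A$-module $L$, let $P(L)$ be the weightwise $\mathbb Z$-dual of the reduced bar complex $B(\mathbb Z,\mathcal A,L)$. We place its terms of weight $m$ and bar length $b$ in degree $m-b$.

**Proposition 2.1.** *The weight-$m$ part of $P(\mathcal U)$ is quasi-isomorphic to $C_*(B_m(S^\circ))$ as a $C_*(\mathcal G)$-module. Hence $\bigoplus_mt^mH_*(\mathfrak M^m_{1,1})$ is the hyperhomology of $\Gamma$ with coefficients in $P(\mathcal U)$.*

*Proof.* Let $\mathbb A,\mathbb U,\mathbb K$ be the reduced normalized singular chains of $C(\partial S,*)$, $C(S,*)$ and $C(S,\partial S)$. The shuffle product makes $\mathbb A$ a dg algebra. Since $\mathcal G$ fixes $\partial S$, it also makes $\mathbb U$ a module over $\mathbb A\otimes C_*(\mathcal G)$. Collapsing the configurations that meet $\partial S$ gives a $C_*(\mathcal G)$-linear map
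$$B(\mathbb Z,\mathbb A,\mathbb U)\longrightarrow\mathbb K. \tag{3}$$

Filter $C(S,*)$ by the closed subspaces of configurations with at most $j$ interior points. A triangulation of $S$ shows that the inclusions are cofibrations. The $j$th quotient is $C(\partial S,*)\wedge B_j(S^\circ)^+$. Filter $\mathbb K$ by weight. By the Eilenberg–Zilber theorem, the $j$th graded piece of (3) is equivalent to the augmentation
$$B(\mathbb Z,\mathbb A,\mathbb A\otimes\mathbb K(j))\longrightarrow\mathbb K(j),$$
which is a quasi-isomorphism. The filtrations are finite in each weight, so (3) is a quasi-isomorphism.

Let $\mathbb U'\subset\mathbb U$ consist, in weight $w$, of the cycles of degree $w$ and all chains of higher degree. Define $\mathbb A'\subset\mathbb A$ in the same way. Then $\mathbb A'$ is a dg subalgebra. Since $C_*(\mathcal G)$ lies in nonnegative degrees, $\mathbb U'$ is a module over $\mathbb A'\otimes C_*(\mathcal G)$. By Proposition 1.1, the natural maps
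$$\mathbb A\leftarrow\mathbb A'\to\mathcal A,\qquad \mathbb U\leftarrow\mathbb U'\to\mathcal U$$
are quasi-isomorphisms. They respect all module structures, with $C_*(\mathcal G)$ acting on $\mathcal U$ through $\mathbb Z\Gamma$. All these complexes are degreewise free abelian. Therefore $\mathbb K\simeq B(\mathbb Z,\mathcal A,\mathcal U)$ as $C_*(\mathcal G)$-modules, and bar length $b$ in weight $m$ has chain degree $m+b$.

The group $\mathcal G$ preserves the orientation of the $2m$-manifold $B_m(S^\circ)$. Fiberwise Poincaré duality over $B\mathcal G$ identifies its chains with the dual of $\mathbb K(m)$, shifted by $2m$. This proves the first assertion. The second follows because $C_*(\mathcal G)\to\mathbb Z\Gamma$ is a quasi-isomorphism. ∎

### 2.2. Removing the quadratic term

**Lemma 2.2.** *There is a $\Gamma$-equivariant isomorphism of $\mathcal A$-algebras $\mathcal U\cong\Lambda(H)\otimes\mathbb Z\langle H\rangle$. Here $\Gamma$ acts linearly on each copy of $H$, and $\mathcal A$ acts through $\Lambda(H)$.*

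*Proof.* The weight-two part of $\mathcal U$ is an extension of $H$ by the trivial module $\mathbb Z\omega$. Its class lies in $H^1(\Gamma;H^\vee)$. The central element $\sigma^2$ acts on $H^\vee$ by $-1$, so this group is killed by $2$. Its $2$-torsion is a quotient of $(H^\vee/2)^\Gamma=0$. The extension therefore splits, and there are integers $\lambda_i$ such that the elements $\eta_i+\lambda_i\omega$ span a copy of $H$.

Consider the algebra automorphism of $\mathcal U\otimes\mathbb Q$ that fixes the $\xi_i$ and sends $\eta_i$ to $\eta_i+\lambda_i\omega$. It carries the linear action to the given action, as one checks on generators. Since $\omega^2=0$, it sends $\eta_i^{[r]}$ to $\eta_i^{[r]}+\lambda_i\omega\,\eta_i^{[r-1]}$. Thus it preserves $\mathcal U$, and so does its inverse. It fixes the image of $\mathcal A$. ∎

As a module over both $\mathcal A$ and $\Gamma$, we have $\Lambda(H)=L\oplus H$, where $L=\mathbb Z\{1,\omega\}$. The group $\Gamma$ acts trivially on $L$, and $\mathcal A$ acts on $H$ through its augmentation. The dual of the $k$th divided power of $H$ is $R_k$. We obtain an isomorphism of complexes of $\Gamma$-modules
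$$P(\mathcal U)\cong\bigoplus_{k\ge0}(st)^{2k}\Big(\big(R_k\otimes P(L)\big)\oplus st\,\big(W_{k+1}\otimes P(\mathbb Z)\big)\Big), \tag{4}$$
in which $\Gamma$ acts trivially on $P(L)$ and $P(\mathbb Z)$.

### 2.3. The factors with trivial action

**Lemma 2.3.** *There are isomorphisms*
$$H_*P(\mathbb Z)\cong\mathbb Z[t]\otimes D\otimes(\mathbb Z\oplus st^2\mathbb Z),\qquad
H_*P(L)\cong\mathbb Z[t]\otimes D\otimes^L(\mathbb Z\oplus st^2\,\mathbb Z/2\oplus s^3t^4\,\mathbb Z).$$

*Proof.* The element $\xi$ acts by zero on both modules. By the Künneth theorem, we may factor out $\operatorname{Ext}_{\Lambda(\xi)}(\mathbb Z,\mathbb Z)=\mathbb Z[t]$. This leaves the dual bar complexes $P'(\mathbb Z)$ and $P'(L)$ over $\mathbb Z\langle\eta\rangle$.

Rationally, this algebra is $\mathbb Q[\eta]$ and $L$ becomes $\mathbb Q[\eta]/\eta^2$. The two Poincaré series are $1+st^2$ and $1+s^3t^4$.

Modulo $p$, the algebra is $\bigotimes_{i\ge0}\mathbb F_p[z_i]/z_i^p$, where $z_i=\eta^{[p^i]}$. The periodic resolutions of the trivial module give the series $(1+st^2)\Pi_p$ for $P'(\mathbb Z)$. For odd $p$ we have $\bar L=\mathbb F_p[z_0]/z_0^2$. Its resolution over the first factor alternates between $z_0^2$ and $z_0^{p-2}$, giving the series $(1+s^3t^4)\Pi_p$. For $p=2$ the action on $\bar L$ is trivial, giving
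$$(1+s^2t^2)(1+st^2)\Pi_2=\big(1+(1+s)st^2+s^3t^4\big)\Pi_2 .$$

Thus the asserted groups have the correct Betti numbers over every prime field. They have no element of order $p^2$. By universal coefficients, it remains to show the same for $H_*P(\mathbb Z)$ and $H_*P(L)$.

The proof of Proposition 2.1, applied to a disk, identifies $H_*P(\mathbb Z)$ with the homology of the planar configuration spaces. By (4), $H_*P(L)$ is a summand of $\bigoplus_mH_*(B_m(S^\circ))$. Proposition 1.2 therefore covers every case except $P(L)$ at the prime $2$.

Since $\eta\cdot1=2\omega$, the weight-$w$ part of $P'(L)$ is the cone of twice a chain map from a shift of $P'(\mathbb Z)(w-2)$ to $P'(\mathbb Z)(w)$. Only even weights occur. For $w=0$ and $w=2$ the homology is $\mathbb Z$ and $\mathbb Z/2$, respectively. For $w\ge4$, the target is $2$-locally a sum of shifts of $\mathbb Z/2$. Twice any map into it vanishes in the derived category. Hence the cone splits, and its homology has no element of order $4$. ∎

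*Proof of Theorem A.* Apply Proposition 2.1 to (4). The complexes $P(L)$ and $P(\mathbb Z)$ are free abelian with trivial action, so the Künneth theorem gives
$$\bigoplus_mt^mH_*(\mathfrak M^m_{1,1})\cong\big(X\otimes^LH_*P(L)\big)\oplus st\,\big(Y\otimes^LH_*P(\mathbb Z)\big).$$
Now substitute Lemma 2.3. ∎

## 3. The coinvariants

We compute $H_0(\Gamma;M)=M_G$ for both families of lattices. Throughout this section we fix a prime $p$, localize all modules at $p$, and omit the subscript from $\nu_p$, $\Delta_p$ and $\varepsilon_p$.

### 3.1. Reduction modulo $p$

Put $\pi=x^p-xy^{p-1}$. This polynomial is $u$-invariant modulo $p$.

**Lemma 3.1.** *If $p\mid k+1$, then $\bar R_k$ is free over $U$. For all $k\ge0$,*
$$\dim\hat H^{-1}(\bar G;\bar R_k)=\varepsilon(k),\qquad\dim(\bar R_k)_G=\nu(k+2)+\varepsilon(k).$$

*Proof.* Let $E_d\subset\bar R_d$ consist of the polynomials of degree less than $p$ in $x$. Division by $\pi$ gives $\bar R_k=\bigoplus_j\pi^jE_{k-pj}$, compatibly with $U$ and the diagonal matrices. Each $E_d$ is a single Jordan block for $u$, of size $\min(d+1,p)$. This proves the first assertion.

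Otherwise write $k=i+pj$ with $0\le i\le p-2$. The only nonfree summand is $\pi^j\bar R_i$. Hence $\hat H^{-1}(U;\bar R_k)$ is spanned by $x^i\pi^j$, and $\hat H^0(U;\bar R_k)$ by $y^i\pi^j$. The matrix $\operatorname{diag}(\lambda,\lambda^{-1})$ acts on these lines by $\lambda^k$ and $\lambda^{j-i}$. This gives the formula for $\hat H^{-1}$. It also shows that $\dim\hat H^0(\bar G;\bar R_k)$ counts the monomials $\delta^aQ^b$ of degree $k$ with $a\le p-2$. Both conclusions remain true when $p\mid k+1$.

The norm sequence
$$0\to\hat H^{-1}\to(\bar R_k)_G\to\bar R_k^{\,G}\to\hat H^0\to0$$
now shows that $\dim(\bar R_k)_G-\varepsilon(k)$ counts the monomials of degree $k$ with $a\ge p-1$. The substitution $(a,b)\mapsto(a-p+2,b+1)$ matches these with the solutions of $(*)$ for $n=k+2$. ∎

### 3.2. Reduction to the Lie algebra

Let $e=y\partial_x$ and $f=x\partial_y$ act on $R_k$, and by the Leibniz rule on $W_n$. For either module $M$, put $\mathfrak gM=eM+fM$. This submodule contains $[e,f]M$, so it equals $\mathfrak{sl}_2(\mathbb Z)M$ and is $G$-stable. Set $M'=M/p\,\mathfrak gM$.

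**Lemma 3.2.** *One has $p\,\mathfrak gM=(u^p-1)M+(\ell^p-1)M$, and hence $M_G=M'_G$. For $k\ge1$,*
$$\mathfrak gR_k=\bigoplus_{i+j=k}\gcd(i+1,j+1)\,\mathbb Z_{(p)}\,x^iy^j. \tag{5}$$
*For $n\ge3$, multiplication induces an isomorphism $W_n/\mathfrak gW_n\cong R_n/\mathfrak gR_n$.*

*Proof.* We have
$$u^p-1=\exp(pe)-1=pe\sum_{j\ge1}\frac{p^{j-1}}{j!}e^{j-1}.$$
The sum has $p$-integral coefficients and constant term $1$. Since $e$ is nilpotent, it is invertible. The same argument applies to $\ell$ and $f$. Formula (5) follows by applying $e$ and $f$ to monomials.

The part of $W_n$ of bidegree $(i,j)$ is spanned by $\alpha=x^{i-1}y^j\otimes x$ and $\beta=x^iy^{j-1}\otimes y$, omitting terms with a negative exponent. The submodule $\mathfrak gW_n$ contains
$$\alpha+j\beta\ \ (i\ge1),\qquad i\alpha+\beta\ \ (j\ge1),\qquad (j+1)\alpha\ \ (i\ge2),\qquad (i+1)\beta\ \ (j\ge2).$$
If $ij=0$, this part of the quotient vanishes. Otherwise it is generated by either $\alpha$ or $\beta$, and is killed by $ij-1$. As $n\ge3$, we may assume by symmetry that $i\ge2$. It is then killed by $j+1$, and so by $i+1=i(j+1)-(ij-1)$. It surjects onto the corresponding part of $R_n/\mathfrak gR_n$, so (5) shows that the surjection is bijective. ∎

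### 3.3. Symmetric powers

**Proposition 3.3.** *For $k\ge1$, one has $(R_k)_G\cong\Delta(k+2)\oplus(\mathbb Z/p)^{\varepsilon(k)}$.*

*Proof.* Put $n=k+2$ and $A=(R_k)_G$. This is a finite group by Lemma 3.2, and Lemma 3.1 gives the required dimension of $A/pA$. It suffices to prove that
$$\dim qA/pqA=\nu(n/q)\qquad\text{for every }q=p^r,\ r\ge1, \tag{6}$$
since the same formula holds for $\Delta(n)$. Here $\nu$ vanishes on nonintegers.

*Lower bound.* Over any coefficient ring, the degree $-n$ part of the local cohomology module $H^2_{(x,y)}(R)$ is $\mathrm{SL}_2$-equivariantly dual to $R_k$. Let $(a,b)$ solve $(*)$, and put $v=v_p(\gcd(a,b))$. The polynomials $\delta^a$ and $Q^b$ are $G$-invariant modulo $p^{v+1}$. The Čech class $[1/(\delta^aQ^b)]$ therefore defines a homomorphism $A\to\mathbb Z/p^{v+1}$.

These Čech classes are linearly independent modulo $p$, because $\mathbb F_p[\delta,Q]$ is a direct summand of $\bar R$ as a module over itself. By Nakayama's lemma, the combined map $A\to\Delta(n)$ is surjective. This proves the inequality $\ge$ in (6).

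*Upper bound.* Every gcd in (5) divides $n$. Thus $qA=0$ if $q\nmid n$. Otherwise write $n=q(l+2)$, and define $C:\bar R_k\to\bar R_l$ by
$$C(x^{qi+q-1}y^{qj+q-1})=x^iy^j,$$
with all other monomials sent to zero. This is the $r$th iterate of the Cartier operator on two-forms, $g\mapsto(\partial_x^{p-1}\partial_y^{p-1}g)^{1/p}$, so it is $G$-equivariant. By (5), the assignment $qg\mapsto C(g)$ identifies $qR_k'/pqR_k'$ with $\bar R_l$. We obtain a surjection
$$(\bar R_l)_G\longrightarrow qA/pqA. \tag{7}$$
Its source has dimension $\nu(n/q)+\varepsilon(l)$. It remains to find a nonzero element of its kernel when $\varepsilon(l)=1$.

Take $w=y^{q-2}\pi^{(l+1)q/p}\in R_k$. Since $\pi^{q/p}$ is $u$-invariant modulo $q$, we can write $(u-1)w=qw'$. The element $qw'$ vanishes in $A$, so the class of $C(w')$ lies in the kernel of (7). By Lemma 3.2, the element $qN_uw'=(u^p-1)w$ vanishes in $R_k'$. Hence $N_uC(w')=0$.

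Formula (2) now gives $\operatorname{ev}C(w')=C(w')(1,0)$. This is the coefficient of $x^{q(l+1)-1}y^{q-1}$ in $w'$, reduced modulo $p$. Only the term $x^{q(l+1)}y^{q-2}$ of $w$ contributes to that coefficient, which therefore equals $l+1$. It is nonzero modulo $p$ because $\varepsilon(l)=1$. Thus the class of $C(w')$ is nonzero, proving (6). ∎

### 3.4. The second family

Suppose that $p\mid n$. By Lemma 3.1, $\bar W_n=\bar R_{n-1}\otimes\bar H$ is projective over $\bar G$. Sequence (1) gives $H_1(\bar G;\bar R_n)\cong\hat H^{-1}(\bar G;\bar R_{n-2})$ and an exact sequence
$$0\to H_1(\bar G;\bar R_n)\to(\bar R_{n-2})_G\to(\bar W_n)_G\to(\bar R_n)_G\to0 .$$
Consequently,
$$\dim H_1(\bar G;\bar R_n)=\varepsilon(n-2),\qquad \dim(\bar W_n)_G=\nu(n+2)+\nu(n)+\varepsilon(n). \tag{8}$$

**Proposition 3.4.** *If $p\mid n$ and $n\ge3$, then $(W_n)_G$ is the finite group displayed in Theorem B(3).*

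*Proof.* Put $A=(W_n)_G$ and $V=R_n/\mathfrak gR_n$. By Lemma 3.2, $pW_n'\cong V\cong pR_n'$, and $A$ is finite. Its number of generators is given by (8), so we need only determine $pA$. If $p$ is odd, then $p\nmid n+2$. Hence $V=0$ and $p\Delta(n+2)=0$, which proves this case.

Let $p=2$. The kernel of $G\to\bar G$ is generated by $-1$, $u^2$ and $\ell^2$. Since $n$ is even, it acts trivially on $W_n'$ and $R_n'$. Apply $H_*(\bar G;-)$ to
$$0\to V\to W_n'\to\bar W_n\to0,\qquad 0\to V\to R_n'\to\bar R_n\to0 .$$
The first sequence gives $2A\cong V_G$, because $\bar W_n$ is projective. The second, with (8) and Proposition 3.3, gives an exact sequence
$$\mathbb Z/2\to V_G\to2\Delta(n+2)\to0. \tag{9}$$
Note that $2\Delta(n+2)\cong\Delta(n/2+1)$. The Cartier operator identifies $V/2V$ with $\bar R_{n/2-1}$. Thus $V_G$ needs exactly $\nu(n/2+1)+\varepsilon(n/2-1)$ generators.

If $4\mid n$, then $2V=0$ and $\varepsilon(n/2-1)=0$, so $V_G\cong2\Delta(n+2)$. If $n\equiv2\bmod4$, then $V_G$ needs one more generator than its quotient in (9). The kernel is therefore a subgroup of order $2$ not contained in $2V_G$, and so is a direct summand. This gives $2A\cong2\Delta(n+2)\oplus\mathbb Z/2$, as required. ∎

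## 4. Proof of Theorem B: the higher twisted homology

We now pass from $H_0$ to $H_1$ and $H_2$. The argument depends on the sign by which the center of $\Gamma$ acts.

The presentation complex of $\langle\sigma,\tau\mid\sigma^2=\tau^3\rangle$ is aspherical. With $N_\sigma=1+\sigma$ and $N_\tau=1+\tau+\tau^2$, the homology $H_*(\Gamma;M)$ is therefore computed by
$$M\xrightarrow{\ (N_\sigma,\,-N_\tau)\ }M\oplus M\xrightarrow{\ (\sigma-1,\ \tau-1)\ }M. \tag{10}$$
This proves the vanishing for $i\ge3$, the freeness of $H_2$, and the case of $R_0$. The splitting of (1) proves the first assertion of Theorem B(3).

### 4.1. Odd lattices

Suppose that $\sigma^2$ acts on $M$ by $-1$. Since it is central, $H_*(\Gamma;M)$ is killed by $2$. This settles Theorem B(3) for odd $n$, as the displayed group is then zero. Also $H_2(\Gamma;M)=0$, because $N_\sigma^2=2\sigma$ is injective.

Let $M=R_k$ with $k$ odd, and take $p=2$. Lemma 3.1 gives the asserted $H_0$. By universal coefficients,
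$$\dim_{\mathbb F_2}H_1(\Gamma;M)=\dim H_2(\Gamma;\bar M)=\dim\big(\ker N_\sigma\cap\ker N_\tau\subset\bar M\big).$$
Here $\bar G\cong\mathfrak S_3$, the element $N_\tau$ is a central idempotent of $\mathbb F_2[\bar G]$, and $\bar M$ is free over $\langle\sigma\rangle\subset\bar G$. The $\sigma$-coinvariants of the summand $N_\tau\bar M$ are $\bar M_G$, so that summand has dimension $2\nu_2(k+2)$. On the complementary summand $\ker N_\tau$, the kernel of $N_\sigma$ has half the dimension. This proves Theorem B(1).

### 4.2. Even lattices

Suppose now that $\sigma^2=\tau^3$ acts trivially. For even $k\ge2$, the module $R_k\otimes\mathbb Q$ has no coinvariants. Its $\sigma$- and $\tau$-invariants have dimensions $2\lfloor k/4\rfloor+1$ and $2\lfloor k/6\rfloor+1$. Complex (10) then gives the ranks in Theorem B(2).

Let $T$ be the cokernel of $(N_\sigma,-N_\tau):M\to M^\sigma\oplus M^\tau$. Both $M^\sigma\oplus M^\tau$ and the group of $1$-cycles of (10) are saturated in $M\oplus M$. Hence $T$ and $H_1(\Gamma;M)$ have the same torsion.

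The map $M\to T$ sending $g$ to $[(N_\sigma g,0)]=[(0,N_\tau g)]$ has kernel $\ker N_\sigma+\ker N_\tau$. In terms of the Tate cohomology of the cyclic groups of orders $2$ and $3$, we obtain an exact sequence
$$\hat H^{-1}(\sigma;M)\oplus\hat H^{-1}(\tau;M)\to M_G\to T\to\hat H^0(\sigma;M)\oplus\hat H^0(\tau;M)\to0. \tag{11}$$

Localize at $p$. The outer terms of (11) vanish if $p\ge5$. They also vanish if $M=W_n$ and $p\mid n$, since $\bar M$ is then projective over $\bar G$. In these cases $T\cong M_G$. Propositions 3.3 and 3.4 now prove Theorem B(3), as well as Theorem B(2) except for the torsion of $H_1$ at $2$ and $3$.

They also settle $W_2$. At odd primes it splits as $R_2\oplus R_0$. At $2$, its coinvariants have rank one and are cyclic by (8), so neither $H_0$ nor $H_1$ has torsion.

It remains to treat $M=R_k$, with $k\ge2$ even and $p\in\{2,3\}$.

For $p=2$, the monomial basis shows that $R_k$ is the sum of a free $\langle\sigma\rangle$-module and the line spanned by $(xy)^{k/2}$. On this line $\sigma$ acts by $(-1)^{k/2}$.

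For $p=3$, put $z=-x-y$, so that $-\tau$ permutes $x,y,z$ cyclically. Let $F_d$ be the module of degree-$d$ polynomials in three independent variables, permuted cyclically. Multiplication by the sum of the variables gives $0\to F_{k-1}\to F_k\to R_k\to0$. Each $F_d$ is free apart from one invariant monomial when $3\mid d$.

It follows that the outer terms of (11) vanish when $p=3$ and $k\equiv2\bmod6$. In that case $\varepsilon_3(k)=0$ and we are done. In the remaining cases exactly one outer term is nonzero. It is $\mathbb Z/p$, with generator $g$ as follows.

| $p$ | $k$ | Nonzero term | Generator $g$ |
|---|---|---|---|
| $2$ | $0\bmod4$ | $\hat H^0$ | $(xy)^{k/2}$ |
| $2$ | $2\bmod4$ | $\hat H^{-1}$ | $(xy)^{k/2}$ |
| $3$ | $0\bmod6$ | $\hat H^0$ | $(xyz)^{k/3}$ |
| $3$ | $4\bmod6$ | $\hat H^{-1}$ | $x(xyz)^{(k-1)/3}$ |

In every row, $\varepsilon_p(k)=1$ and $g$ is nonzero at exactly one point of $\mathbb P^1(\mathbb F_p)$. Hence $\operatorname{ev}(g)\ne0$. Moreover $pg=0$ in $M_G$. This is immediate in the $\hat H^{-1}$ rows, and in the other rows $g\in\mathfrak gR_k$ by (5). Therefore
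$$M_G=\ker(\operatorname{ev})\oplus(\mathbb Z/p)\,g,$$
and Proposition 3.3 gives $\ker(\operatorname{ev})\cong\Delta_p(k+2)$.

In the $\hat H^{-1}$ rows, (11) gives $T=M_G/\langle g\rangle\cong\Delta_p(k+2)$. In the $\hat H^0$ rows, $M_G$ has index $p$ in $T$. The quotient is generated by $(g,0)$ if $p=2$ and by $(0,g)$ if $p=3$, and $p$ times this element is the image of $g$. Thus $T\cong\Delta_p(k+2)\oplus\mathbb Z/p^2$. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C: torsion thresholds

We read off the thresholds from the two previous theorems. In Theorem A, the homology of $R_k$ first appears in weight $2k$, and that of $W_n$ in weight $2n-1$. The factor $\mathbb Z[t]$ makes every summand persist in all higher weights.

Let $p$ be odd. The group $D_p$ begins in weight $2p$. By Theorem B, the lattices $R_k$ and $W_k$ contribute no $p$-torsion for $k<2p-2$. Their torsion therefore has weight at least $4p-5>2p$. This proves the case $r=1$.

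For $r\ge2$, an element of order $p^r$ must come from a copy of $X$ or $Y$ tensored with free factors, since the other factors have no element of order $p^2$. The group $\Delta_p(n+2)$ first contains such an element when $a=b=p^{r-1}$, that is, when $n+2=p^{r-1}(p^2+1)$. It occurs first in the homology of $W_n$, in weight
$$2n-1=2p^{r-1}(p^2+1)-5.$$
The only other summands of order at least $p^2$ are the exceptional copies of $\mathbb Z/4$ and $\mathbb Z/9$. These first occur in $H_1(\Gamma;R_4)$ and $H_1(\Gamma;R_6)$, in weights $8$ and $12$.

Finally, let $F$ be a nontrivial finite abelian group with $d$ generators and exponent $E$. Choose $c$ divisible by $p(p^2-1)$ for every prime $p\mid E$, and put $n=(d+1)cE$. For each such $p$, the pairs
$$\Big(\frac{jcE}{p+1},\ \frac{(d+1-j)cE}{p(p-1)}\Big),\qquad1\le j\le d,$$
solve $(*)$ and have both entries divisible by $E$. Hence $F$ embeds in $H_0(\Gamma;R_{n-2})$. This group is a summand of $H_m(\mathfrak M^m_{1,1})$ for $m=2n-4$. ∎

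**Remark 5.1.** Up to weight $4$ we have $D=\mathbb Z\oplus s^2t^4\,\mathbb Z/2$. Theorem B gives the triple $(0,\mathbb Z/2,0)$ for $R_1=W_1$ and $(\mathbb Z/2,\mathbb Z,\mathbb Z)$ for $R_2$. Theorem A then gives the following groups for $\mathfrak M^4_{1,1}$, in degrees $0$ through $6$:
$$\mathbb Z,\quad \mathbb Z\oplus\mathbb Z/2,\quad(\mathbb Z/2)^3,\quad\mathbb Z^2\oplus(\mathbb Z/2)^3,\quad\mathbb Z^3\oplus(\mathbb Z/2)^2,\quad\mathbb Z^2\oplus\mathbb Z/2,\quad\mathbb Z .$$
These groups, and those obtained for $m\le3$, agree with the genus-one table in [BBK22].

## References

- [ABE08] J. Abhau, C.-F. Bödigheimer, R. Ehrenfried, *Homology of the mapping class group for surfaces of genus 2 with boundary*, Geom. Topol. Monogr. 14 (2008). arXiv:0712.4254.
- [Bia20] A. Bianchi, *Splitting of the homology of the punctured mapping class group*, J. Topol. 13 (2020). arXiv:1903.06065.
- [BS24] A. Bianchi, A. Stavrou, *Homology of configuration spaces of surfaces modulo an odd prime*, J. Reine Angew. Math. 813 (2024), 197–258.
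- [BBK22] C.-F. Bödigheimer, F. Boes, F. Kranhold, *Computations in the unstable homology of moduli spaces of Riemann surfaces*. arXiv:2209.08148.
- [Bro82] K. S. Brown, *Cohomology of Groups*, Graduate Texts in Mathematics 87, Springer, 1982.
- [CCS13] F. Callegaro, F. R. Cohen, M. Salvetti, *The cohomology of the braid group $B_3$ and of $SL_2(\mathbb Z)$ with coefficients in a geometric representation*, Q. J. Math. 64 (2013). arXiv:1204.5390.
- [Coh01] F. R. Cohen, *On genus one mapping class groups, function spaces, and modular forms*, Contemp. Math. 279 (2001).
- [CLM76] F. R. Cohen, T. J. Lada, J. P. May, *The Homology of Iterated Loop Spaces*, Lecture Notes in Mathematics 533, Springer, 1976.
- [Den19] T. Deng, *Torsions in cohomology of $\mathrm{SL}_2(\mathbb Z)$ and congruence of modular forms*. arXiv:1905.05260.
- [Dic11] L. E. Dickson, *A fundamental system of invariants of the general modular linear group with a solution of the form problem*, Trans. Amer. Math. Soc. 12 (1911), 75–98.
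- [ES70] C. J. Earle, A. Schatz, *Teichmüller theory for surfaces with boundary*, J. Differential Geom. 4 (1970), 169–185.
- [Fuk70] D. B. Fuks, *Cohomologies of the group COS mod 2*, Funct. Anal. Appl. 4 (1970), 143–151.
- [God07] V. Godin, *The unstable integral homology of the mapping class groups of a surface with boundary*, Math. Ann. 337 (2007). arXiv:math/0501304.
- [IR26] N. Idrissi, V. Roca i Lucio, *Odd-primary torsion in the homology of unordered configurations on the torus*. arXiv:2607.23459.
- [RW23] O. Randal-Williams, *Configuration spaces as commutative monoids*. arXiv:2306.02345.
- [Vai78] F. V. Vainshtein, *The cohomology of braid groups*, Funkts. Anal. Prilozh. 12 (1978), no. 2, 72–73.
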